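\documentclass[10pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\DC}{\mathcal{K}}
\newcommand{\Ball}{\mathbb{B}^n}
\newcommand{\Disc}{\mathbb{B}^m}

\title{A short proof of the characterization of submanifolds
  with finite integral Menger curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of a theorem of Blatt and Kolasi\'nski: the integral
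  Menger curvature of a compact $C^1$ submanifold, or any of its intermediate
  versions, is finite exactly when the submanifold consists locally of graphs
  of a certain Sobolev-Slobodeckij class. Each implication is obtained by
  integrating one pointwise inequality. The main observation is that the second
  derivatives of a mollified graph are bounded by an average of the Menger
  curvature of the graph itself.
\end{abstract}

\tableofcontents

\section{Introduction}

Three points of a curve determine a circle, and Menger~\cite{Menger} used the
inverse of its radius as a notion of curvature that requires no derivatives.
Integrals of this quantity later entered harmonic analysis, where they are
central to L\'eger's rectifiability theorem~\cite{Leger} and to David's work on
Vitushkin's conjecture~\cite{David}. They entered geometric knot theory through
a proposal of Gonzalez and Maddocks~\cite{GM}, who also suggested replacing some
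of the integrations by suprema. Self-avoidance and gain of regularity for curves
of finite integral Menger curvature were established by Strzelecki,
Szuma\'nska and von der Mosel~\cite{SSvdM}, and Blatt~\cite{Blatt} identified
these curves in terms of fractional Sobolev spaces.

In higher dimensions triangles are replaced by simplices, and there are several
ways to do this; see~\cite{LW,SvdM}. We work with Kolasi\'nski's
version~\cite{Kol}. For $a_0,\ldots,a_{m+1}\in\R^n$ with convex hull
$\Delta(a_0,\ldots,a_{m+1})$, put
\[
  \DC(a_0,\ldots,a_{m+1})
  =\frac{\HM^{m+1}(\Delta(a_0,\ldots,a_{m+1}))}
        {(\diam\{a_0,\ldots,a_{m+1}\})^{m+2}}\,,
\]
with the value $0$ if all the points coincide. For an $m$-dimensional
submanifold $\Sigma\subseteq\R^n$ and $1\le k\le m+2$, let
\[
  \DC_k(a_0,\ldots,a_{k-1})=\sup_{a_k,\ldots,a_{m+1}\in\Sigma}\DC(a_0,\ldots,a_{m+1})
  \qquad\text{and}\qquad
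  \E^k_p(\Sigma)=\int_{\Sigma^k}\DC_k^p\ d(\HM^m)^{\otimes k}\,.
\]
For $k=m+2$ no supremum is taken, and $\E^{m+2}_p$ is the \emph{integral Menger
curvature}. The functions $\DC_k$ are lower semicontinuous, hence measurable.
Our aim is to reprove the following result.

\begin{thm}[Blatt and Kolasi\'nski~\cite{BK}]\label{thm:main}
  Suppose that $1\le m<n$, $2\le k\le m+2$ and $m(k-1)<p<\infty$, and put
  $s=1-\frac{m(k-1)}{p}$. A compact embedded $m$-dimensional $C^1$ submanifold
  $\Sigma\subseteq\R^n$ satisfies $\E^k_p(\Sigma)<\infty$ if and only if it is
  locally the graph of a function in $W^{1+s,p}(\R^m,\R^{n-m})$.
\end{thm}

Local graph representations are understood to be Lipschitz, as they are in both
halves of the proof in~\cite{BK}. This is automatic for $p>mk$, and
Remark~\ref{rem:vertical} shows that in general the statement is false without
this convention. The remaining case $k=1$ leads to the space $W^{2,p}$ and is
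treated in~\cite{KSvdM}.

The proof in~\cite{BK} bounds the energy from above by Jones' $\beta$-numbers,
splits the domain of integration according to the longest edge, and then
estimates a supremum over radii. For the converse it restricts the energy to
quantitatively non-degenerate configurations and extracts second differences of
the graph function. It then appeals to the description of Besov spaces on
domains by such differences and to an extension theorem.
D\k{a}browski~\cite{Dab} adapted this scheme to a wider family of energies in
codimension one, with $k=m+2$. He shortened the upper bound by quoting a theorem
of Dorronsoro~\cite{Dor} and kept the argument for the converse.

The main change here concerns the converse. Every derivative of a mollified
graph is a weighted average of chords. Since the outer product is multilinear,
an outer product of $m+1$ such derivatives is a weighted average of oriented
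simplex volumes. If $m$ of the derivatives are of first order and one is of
second order, this bounds the second derivative by an average of $\DC$
(Lemma~\ref{lem:mollify}). No simplices have to be selected, because the
identity holds for the integral over all of them. The energy then controls a
weighted $W^{2,p}$ norm on a half-space, and $W^{1+s,p}$ appears as the
corresponding trace space. For the upper bound we keep the idea of~\cite{BK} to
apply Morrey's inequality to the deviation from a tangent plane, but we apply it
to each simplex directly. The resulting bound does not involve the vertices over
which the supremum is taken, and it can be integrated by scaling. Morrey's
inequality is the only result on function spaces that the proof quotes.

Several ingredients have predecessors. Multilinearity is already used
in~\cite{BK}, where two outer products are added to produce a second difference.
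The identity~\eqref{eq:identity} is an instance of Andr\'eief's integral form of
the Cauchy-Binet formula~\cite{And}. Bounds for the volume of a simplex lying
near an $m$-plane occur in~\cite{BK,KS}, and in codimension one
D\k{a}browski~\cite{Dab} obtains such a bound by enclosing the simplex in a
cylinder, much as we do. Lemma~\ref{lem:trace} and its proof are classical. We
are not aware of an earlier appearance of Lemma~\ref{lem:mollify}.

\section{Sobolev-Slobodeckij spaces and traces}

From now on $m,n,k,p,s$ and $\Sigma$ are as in Theorem~\ref{thm:main}, and
\[
  N=m(k-1)=(1-s)p\,,\qquad\text{so that}\qquad m\le N<p\,.
\]
We write $\mathbb B^l_r$ for the open ball of radius $r$ about $0\in\R^l$. The
letter $C$ stands for finite constants that do not depend on the points and
radii being varied.

\begin{defin}
  The space $W^{1+s,p}(\R^m,\R^{n-m})$ consists of all
  $f\in W^{1,p}(\R^m,\R^{n-m})$ with $[Df]_{s,p}<\infty$, where
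  \[
    [u]_{s,p}^p=\int_{\R^m}\int_{\R^m}\frac{|u(x+h)-u(x)|^p}{|h|^{m+sp}}\ dh\ dx\,.
  \]
  We call $\Sigma$ \emph{locally a $W^{1+s,p}$ graph} if each of its points can
  be moved to the origin by a rigid motion in such a way that $\Sigma$ agrees
  near the origin with the graph of a Lipschitz function from this space.
\end{defin}

We need two inequalities. The first is Morrey's.

\begin{thm}[{\cite[Section~4.5.3]{EG}}]\label{thm:morrey}
  Let $p>m$ and let $g$ be Lipschitz on $\R^m$. Then, with $C$ independent
  of $g$,
  \[
    |g(y)-g(0)|^p\le C\,d^{\,p-m}\int_{\Disc_d}|Dg|^p
    \qquad\text{whenever } |y|\le d\,.
  \]
\end{thm}

The second is the trace inequality of Gagliardo~\cite{Gag} in the weighted form
due to Uspenski\u{\i}~\cite{Usp}; see also~\cite{MR}. We include its proof. On
the half-space, $D$ denotes the derivative in $x$ and $\nabla$ the derivative in
$(x,r)$.

\begin{lem}\label{lem:trace}
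  If $u$ is continuous on $\R^m\times[0,\infty)$ and of class $C^1$ for $r>0$,
  then
  \[
    [u(\cdot,0)]_{s,p}^p\le C\,I\,,\qquad\text{where}\quad
    I=\int_{\R^m}\int_0^\infty r^{N-1}|\nabla u(x,r)|^p\ dr\ dx\,.
  \]
\end{lem}

\begin{proof}
  Joining the points $(x\pm h,0)$ to $(x,|h|)$ by segments gives
  \[
    |u(x+h,0)-u(x-h,0)|
    \le\sqrt2\,\sum_{\pm}\int_0^1|h|\,\big|\nabla u\big(x\pm(1-t)h,\,t|h|\big)\big|\ dt\,.
  \]
  Take norms in $L^p(|h|^{-m-sp}\,dx\,dh)$. The left-hand side becomes
  $2^s[u(\cdot,0)]_{s,p}$. For fixed $t$, a translation in $x$ and polar
  coordinates in $h$ with $r=t|h|$ show that the integrand on the right has norm
  $C\,(t^{-N}I)^{1/p}=C\,t^{s-1}I^{1/p}$. As $\int_0^1t^{s-1}dt<\infty$,
  Minkowski's inequality finishes the proof.
\end{proof}

The following notation is common to the next two sections. For a Lipschitz
function $f:\R^m\to\R^{n-m}$ we put $F(x)=(x,f(x))$ and let $L$ be the Lipschitz
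constant of $F$. For $x\in\R^m$ and $w=(w_1,\ldots,w_{k-1})\in\R^N$ we set
\[
  \kappa(x,w)=\DC_k\big(F(x),F(x+w_1),\ldots,F(x+w_{k-1})\big)
\]
whenever these $k$ points lie on $\Sigma$. The Jacobian of $F$ lies between $1$
and $L^m$. So, by the area formula, the integral of $\DC_k^p$ over a Borel
subset of $(\Sigma\cap\graph f)^k$ is comparable to the integral of $\kappa^p$
over the corresponding set of pairs $(x,w)$.

\section{Local $W^{1+s,p}$ graphs satisfy $\E^k_p<\infty$}

We begin with the sufficiency part of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:finite}
  If $\Sigma$ is locally a $W^{1+s,p}$ graph, then $\E^k_p(\Sigma)<\infty$.
\end{thm}

It follows from one estimate for a single simplex, which is proved at the end of
the section.

\begin{lem}\label{lem:simplex}
  Let $f$ be Lipschitz and differentiable at $x$, and suppose that the points
  $F(x)$, $F(x+w_1),\ldots,F(x+w_{m+1})$ form a set of diameter $d>0$. Then
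  \[
    \DC\big(F(x),F(x+w_1),\ldots,F(x+w_{m+1})\big)^p
    \le\frac{C}{d^{\,m+p}}\int_{\Disc_d}|Df(x+h)-Df(x)|^p\ dh\,.
  \]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
  A simplex of diameter $d$ has $\DC\le1/d$. Hence $\DC_k$ is bounded near every
  point of $\Sigma^k$ whose entries are not all equal. Since $\Sigma^k$ is
  compact and has finite measure, it suffices to show that $\DC_k^p$ is
  integrable near each point $(a,\ldots,a)$. We may assume that $a=0$ and
  $\Sigma\cap\Ball_{2\rho}\subseteq\graph f$, where $\rho>0$ and
  $f\in W^{1+s,p}$ is Lipschitz.

  Let $F(x),F(x+w_1),\ldots,F(x+w_{k-1})$ lie in $\Sigma\cap\Ball_\rho$, with $f$
  differentiable at $x$; this excludes only a null set of $x$. Add any $m+2-k$
  points of $\Sigma$. If one of them lies outside $\Ball_{2\rho}$, the resulting
  simplex has $\DC\le1/\rho$. Otherwise either $\DC=0$ or
  Lemma~\ref{lem:simplex} applies, and in its integral we have $|h|+|w|\le kd$.
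  Therefore
  \[
    \kappa(x,w)^p\le\rho^{-p}
    +C\int_{\R^m}\frac{|Df(x+h)-Df(x)|^p}{(|h|+|w|)^{m+p}}\ dh\,.
  \]
  Because $N<m+p$, scaling gives
  \[
    \int_{\R^N}\frac{dw}{(|h|+|w|)^{m+p}}=C\,|h|^{N-m-p}=\frac{C}{|h|^{m+sp}}\,.
  \]
  The pairs $(x,w)$ under consideration form a bounded set. The integral of
  $\kappa^p$ over this set is thus at most $C\rho^{-p}+C[Df]_{s,p}^p<\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:simplex}]
  We may assume that the simplex is non-degenerate. Put
  $g(h)=f(x+h)-f(x)-Df(x)h$ and $b=\max_i|g(w_i)|$. Each edge $F(x+w_i)-F(x)$
  lies within distance $b$ of the $m$-dimensional space $V=\graph Df(x)$. These
  edges span a space of dimension $m+1$, which must contain a unit vector
  $\nu\perp V$. The simplex has width at most $2b$ in the direction $\nu$ and at
  most $d$ in every direction, so it fits into an $(m+1)$-dimensional box of
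  volume $2b\,d^{\,m}$. Thus $\DC\le2b/d^2$. Since $|w_i|\le d$,
  Theorem~\ref{thm:morrey} gives $b^p\le C\,d^{\,p-m}\int_{\Disc_d}|Dg|^p$, and
  the claim follows.
\end{proof}

\section{The gain of regularity from $\E^k_p<\infty$}

Near any of its points, and after a rigid motion, $\Sigma$ is the graph of a
compactly supported $C^1$ function. The necessity part of
Theorem~\ref{thm:main} is therefore contained in the next statement.

\begin{thm}\label{thm:regular}
  Let $\E^k_p(\Sigma)<\infty$, and suppose that $\Sigma$ agrees near the origin
  with the graph of $f\in C^1_c(\R^m,\R^{n-m})$, where $f(0)=0$. Then
  $\eta_0f\in W^{1+s,p}(\R^m,\R^{n-m})$ for some $\eta_0\in C_c^\infty(\R^m)$
  that equals $1$ near $0$.
\end{thm}

We mollify with a kernel supported in an annulus.

\begin{defin}
  Let $A=\{z\in\R^m:\frac12<|z|<1\}$ and fix an even function
  $\varphi\in C_c^\infty(A)$ with $\int\varphi=1$. For a continuous function $g$
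  on $\R^m$ we put
  \[
    \tilde g(x,r)=\int_A g(x+rz)\,\varphi(z)\ dz\,.
  \]
\end{defin}

The key estimate holds for every Lipschitz graph. Again we use it first and
prove it afterwards.

\begin{lem}\label{lem:mollify}
  If $f$ is Lipschitz, then for all $x\in\R^m$ and $r>0$
  \[
    |\nabla^2\tilde f(x,r)|
    \le C\int_{A^{m+1}}\DC\big(F(x),F(x+rz_1),\ldots,F(x+rz_{m+1})\big)\ dz\,.
  \]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
  Choose $\delta>0$ with $F(\Disc_{2\delta})\subseteq\Sigma$, and let
  $|x|<\delta$ and $0<r<\delta$. Then all the points in Lemma~\ref{lem:mollify}
  lie on $\Sigma$, so the integrand there is at most
  $\kappa(x,rz_1,\ldots,rz_{k-1})$. H\"older's inequality and the substitution
  $w_i=rz_i$ yield
  \[
    r^{N-1}|\nabla^2\tilde f(x,r)|^p\le\frac Cr\int_{(rA)^{k-1}}\kappa(x,w)^p\ dw\,.
  \]
  A given $w$ occurs on the right only if $|w_1|<r<2|w_1|$, and the integral of
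  $dr/r$ over this interval is $\log2$. Consequently
  \begin{equation}\label{eq:weighted}
    \int_{\Disc_\delta}\int_0^\delta r^{N-1}|\nabla^2\tilde f|^p\ dr\ dx
    \le C\int_{\Disc_\delta}\int_{(\Disc_\delta)^{k-1}}\kappa^p\ dw\ dx
    \le C\,\E^k_p(\Sigma)<\infty\,.
  \end{equation}
  Take $\eta\in C_c^\infty(\Disc_\delta\times(-\delta,\delta))$ equal to $1$
  near the origin, and put $\eta_0=\eta(\cdot,0)$ and $u=D(\eta\tilde f)$. Since
  $\tilde f\in C^1(\R^{m+1})$ and $\tilde f(\cdot,0)=f$, the function $u$ is
  continuous and $u(\cdot,0)=D(\eta_0f)$. For $r>0$ it is smooth, vanishes
  outside $\Disc_\delta\times(0,\delta)$, and satisfies
  $|\nabla u|\le C(1+|\nabla^2\tilde f|)$. By~\eqref{eq:weighted} and
  Lemma~\ref{lem:trace} we get $[D(\eta_0f)]_{s,p}<\infty$. As
  $\eta_0f\in C^1_c\subseteq W^{1,p}$, the theorem follows.
\end{proof}

For the lemma, recall that the outer product $v_1\wedge\cdots\wedge v_{m+1}$ of
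vectors in $\R^n$ is the vector of all maximal minors of the matrix with columns
$v_i$. It is linear in each factor, and its length is
$(m+1)!\,\HM^{m+1}(\Delta(0,v_1,\ldots,v_{m+1}))$.

\begin{proof}[Proof of Lemma~\ref{lem:mollify}]
  Write $\tilde g(x,r)=\int g(y)\,r^{-m}\varphi\big(\frac{y-x}{r}\big)\,dy$ and
  differentiate the kernel. For each multi-index $\alpha\ne0$ in the variables
  $(x,r)$ this gives a function $\varphi_\alpha\in C_c^\infty(A)$, independent
  of $g$, $x$ and $r$, such that
  $\partial^\alpha\tilde g(x,r)=r^{-|\alpha|}\int_Ag(x+rz)\varphi_\alpha(z)\,dz$.
  The choice $g\equiv1$ shows that $\int\varphi_\alpha=0$. Hence
  \[
    \partial^\alpha\tilde F(x,r)=r^{-|\alpha|}\int_Av(z)\,\varphi_\alpha(z)\ dz\,,
    \qquad\text{where}\quad v(z)=F(x+rz)-F(x)\,.
  \]
  Let $|\alpha|=2$. By multilinearity,
  \begin{multline}\label{eq:identity}
    \partial_{x_1}\tilde F\wedge\cdots\wedge\partial_{x_m}\tilde F
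      \wedge\partial^\alpha\tilde F\\
    =\frac1{r^{m+2}}\int_{A^{m+1}}v(z_1)\wedge\cdots\wedge v(z_{m+1})\
      \varphi_{e_1}(z_1)\cdots\varphi_{e_m}(z_m)\,\varphi_\alpha(z_{m+1})\ dz\,.
  \end{multline}
  Since $\varphi$ is even, $\tilde F=(x,\tilde f)$. The factors on the left are
  therefore $(e_i,\partial_{x_i}\tilde f)$ and $(0,\partial^\alpha\tilde f)$, and
  the minor formed by the rows $1,\ldots,m,m+j$ is the $j$-th component of
  $\partial^\alpha\tilde f$. So the left-hand side has length at least
  $|\partial^\alpha\tilde f|$. On the right, the simplex with vertices
  $F(x),F(x+rz_1),\ldots,F(x+rz_{m+1})$ has diameter at most $2Lr$, whence
  \[
    |v(z_1)\wedge\cdots\wedge v(z_{m+1})|
    \le(m+1)!\,(2Lr)^{m+2}\,\DC\big(F(x),F(x+rz_1),\ldots,F(x+rz_{m+1})\big)\,.
  \]
  The powers of $r$ cancel, and the lemma is proved.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. The closing remark is not
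part of it and only explains the convention on graph representations.

\begin{rem}\label{rem:vertical}
  If graphs with vertical tangents were admitted, the sufficiency part would
  fail. Let $m=2$, $n=4$ and $N<p<N+1$, so that $sp<1$, and fix
  $\theta\in(1+s-\frac1p,1)$. The function $\psi(y)=\sgn(y)|y|^{1/\theta}$ is of
  class $C^1$. Both $\psi$ and $\psi^{-1}$ belong to $W^{1+s,p}_{\rm loc}(\R)$,
  because $|y|^\gamma\in W^{s,p}_{\rm loc}(\R)$ for $\gamma>s-\frac1p$. We use
  the standard fact that on $\R^2$ the quantity $[u]^p_{s,p}$ is comparable to
  $\int[u(\cdot,t)]^p_{s,p}\,dt+\int[u(y,\cdot)]^p_{s,p}\,dy$; see
  \cite[Chapter~VII]{Adams}.

  Fix $0\ne\chi\in C_c^\infty((1,2))$. The $C^1$ norm of a test function $b$
  does not control $[b']_{s,p}$. So for $j\ge1$ there are
  $b_j\in C_c^\infty((0,2^{-j}))$ with $[b_j']^p_{s,p}=2^{\theta j}$ and with
  $\|b_j\|_{C^1}$ as small as we wish. Put $g_j(x)=\chi(2^jx_1)b_j(x_2)$. In the
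  $C^1$ norm and the sliced $W^{1+s,p}$ norm of $g_j$, the only term not
  controlled by $\|b_j\|_{C^1}$ is
  $\|\chi(2^j\cdot)\|_{L^p}[b_j']_{s,p}=C\,2^{-(1-\theta)j/p}$. We can thus
  arrange that $g=\sum_jg_j\in C^1\cap W^{1+s,p}$. The function
  $G(y,t)=g(\psi(y),t)$ is then of class $C^1$ and smooth away from the origin.
  Its summands live on disjoint strips and have supports shrinking to the
  origin. Each of them contributes the same amount
  $2^{\theta j}\int|\chi(2^j\psi(y))|^p\,dy=\|\chi\circ\psi\|_{L^p}^p>0$ to
  $\int[\partial_tG(y,\cdot)]^p_{s,p}\,dy$. Hence $\eta_0G\notin W^{1+s,p}$ for
  every cut-off $\eta_0$ equal to $1$ near $0$.

  Now take a smooth closed surface in $\R^4$ that contains a flat disc, and
  replace this disc by the graph of $\zeta(y,t)\,(\psi(y),G(y,t))$, where
  $\zeta$ is a smooth cut-off with small support and equal to $1$ near $0$. The
  result is a compact $C^1$ surface, and its energy is infinite by
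  Theorem~\ref{thm:regular}. Away from the origin it is locally a $W^{1+s,p}$
  graph. Near the origin it is the graph, over another coordinate plane, of the
  non-Lipschitz $W^{1+s,p}_{\rm loc}$ function $x\mapsto(\psi^{-1}(x_1),g(x))$.
\end{rem}

\end{document}
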